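\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\spoly}{\overline{\mathcal{P}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\p}{\boldsymbol{p}}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{lemma}[theorem]{LEMMA}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{The Rigidity of Frameworks on Closed Surfaces:\\ Swapping Blocks, Holes and Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finbow, Ross and Whiteley proved that the stresses of a spherical block and hole polyhedron correspond to the first-order motions of the swapped polyhedron, in which blocks and holes are interchanged. We extend this duality to all closed surfaces. On an oriented surface of genus $g$, a stress has a period in a symplectic space of dimension $12g$, and we show that the periods of a structure and of its swap are orthogonal complements. We then strengthen the duality to an identity between determinants. On the sphere, this proves the conjecture of Finbow, Ross and Whiteley that swapping preserves the surface polynomial. Finally, in an isostatic structure of any genus with quadrilateral holes, we show that every subset of the blocks can be swapped with some subset of the holes so that the structure stays isostatic. The common tool is a formula for the intersection number of two stresses.
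\end{abstract}

\section{Introduction}\label{sec:intro}

No combinatorial description is known of the graphs that are generically isostatic in $3$-space, and many of the classes that are understood come from surfaces. Triangulated spheres are generically isostatic \cite{dehn,gluck}. Whiteley \cite{infp2}, and later Finbow-Singh and Whiteley \cite{fsw}, studied spheres in which some faces are left open (\emph{holes}) and others are braced to be rigid (\emph{blocks}). Cruickshank, Kitson and Power characterized the generically isostatic ones with a single block or a single hole \cite{ckp} (see also \cite{cck}), and also treated the torus with one hole \cite{ckptorus}.

For arbitrary numbers of blocks and holes there is the swapping theorem of Finbow, Ross and Whiteley \cite[Theorems 3.3 and 4.5]{frw}. Let $\poly$ be a spherical block and hole polyhedron, and let $\spoly$ be obtained by interchanging its blocks and holes. Under a mild general position assumption, the space $\St(\poly)$ of stresses is isomorphic to the space $\Mo(\spoly)$ of first-order motions modulo trivial ones, at the same configuration.

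Their paper leaves three matters open. First, in positive genus $\Mo(\spoly)$ still embeds in $\St(\poly)$, but the remaining stresses are not accounted for \cite[\S5.4]{frw}. Second, the singular positions of a generically isostatic $\poly$ are the zeros of a \emph{surface polynomial} $T(\poly)$. Their theorem shows that $T(\poly)$ and $T(\spoly)$ have the same real zeros, and they conjecture that the polynomials are equal \cite[Conjecture 5.1]{frw}. Third, they ask whether the six ways of making two blocks and two holes from four quadrilateral faces share one surface condition, when all six are generically isostatic \cite[\S5.2]{frw}.

We settle all three. Let $\poly$ lie on a closed oriented surface $\Sigma$ of genus $g$, with no face contained in a line, and let $\Lambda$ be the six-dimensional space of screws. We prove the following.
\begin{enumerate}
\item There is an exact sequence (Theorem~\ref{thm:main})
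\[
0\to\Mo(\spoly)\to\St(\poly)\to H_1(\Sigma;\Lambda)\to\St(\spoly)^*\to\Mo(\poly)^*\to0 .
\]
For $g=0$ the middle term vanishes and this is the swapping theorem.
\item The duality holds for determinants, in every genus (Theorem~\ref{thm:det}). For $g=0$ this gives the conjectured equality of $T(\poly)$ and $T(\spoly)$.
\item When the holes are quadrilaterals, the surface polynomials satisfy a linear relation for each subset of the blocks (Theorem~\ref{thm:partial}). It follows that any subset of the blocks of an isostatic structure can be swapped with suitable holes, in every genus. For four quadrilaterals on a sphere there are three surface polynomials, which sum to zero and need not be proportional.
\end{enumerate}

The left half of the exact sequence is essentially known. It goes back to Crapo and Whiteley \cite{cw}, is sketched for the torus in \cite[\S5.4]{frw}, and is proved homologically for panel surfaces by Cooperband and Ghrist \cite{cg}. Analogues for liftings of plane frameworks appear in \cite{cgh,css,kss}. Those results describe the kernel of the period map. What is new in (1) is the description of its image by the swapped structure.

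Our method keeps the projective statics of \cite{cw,frw}. We regard a stress as a cycle with screw coefficients, and we intersect two such cycles. Symplectic forms have been used in related settings. Anan'in and Korshunov \cite{ak}, proving a conjecture of Agol, showed that the flexes of an oriented triangulated surface with boundary are isotropic for the Kapovich--Millson form on polygons \cite{km}. Our Proposition~\ref{prop:crossing} can be viewed as a static counterpart of that result, with an added term for the periods. The form we use on $H_1(\Sigma;\Lambda)$ is of the kind studied by Goldman \cite{goldman}. For doubly periodic sheets, related dualities and symplectic constraints were found in \cite{mcinerney,sun}.

Section~\ref{sec:background} gives the definitions. Section~\ref{sec:main} proves (1), and Section~\ref{sec:pure} proves (2) and (3). Section~\ref{sec:ext} treats non-orientable surfaces and gives a Pfaffian formula for the pure condition of any Hamiltonian graph with $3|V|-6$ edges.

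\section{Background}\label{sec:background}

We first describe the surfaces, then recall projective statics and kinematics, and finally combine them to define periods.

\subsection{Block and Hole Surfaces}

\begin{definition}
A \emph{block and hole surface} $\poly$ is a closed connected surface $\Sigma$, obtained by gluing in pairs the sides of finitely many polygonal discs $D_f$, together with a partition of the faces $f$ into a set $\B$ of \emph{blocks} and a set $\Ho$ of \emph{holes}. The \emph{swapped surface} $\spoly$ has $\B$ and $\Ho$ interchanged.
\end{definition}

Let $G=(V,E)$ be the graph of vertices and edges. Parallel edges are allowed, here and in all our graphs. We write $C_f$ for the boundary cycle of $D_f$ before gluing, and call its vertices \emph{corners} and its edges \emph{sides}. If $C_f$ has $n_f\geq3$ sides, we put
\[
d_f=n_f-3,\qquad b=\sum_{f\in\B}d_f,\qquad h=\sum_{f\in\Ho}d_f .
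\]
A triangle gives the same framework whether it is a block or a hole, so the surface triangles of \cite{frw} may be put in either class.

Except in Section~\ref{sec:nonor}, $\Sigma$ is oriented and has genus $g$, and each $C_f$ carries the boundary orientation. Euler's formula and $\sum n_f=2|E|$ give
\begin{equation}\label{eq:euler}
|E|-(3|V|-6)=6g-b-h .
\end{equation}

\subsection{Stresses of Frameworks}

Let $\Lambda=\bigwedge^2\R^4$ be the space of \emph{screws}. It has the non-degenerate symmetric form determined by $\langle p\wedge q,\,r\wedge s\rangle=[pqrs]$, where the bracket is the $4\times4$ determinant.

A \emph{framework} $(X,\p)$ is a graph with a non-zero vector $\p_i\in\R^4$ at each vertex, such that $\p_e=\p_i\wedge\p_j\neq0$ for each oriented edge $e=ij$. A set of vertices is \emph{collinear} if its vectors span at most two dimensions. Put $\Lambda_i=\p_i\wedge\R^4$. For an edge $e=ij$,
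\begin{equation}\label{eq:klein}
\Lambda_i^\perp=\Lambda_i,\qquad \Lambda_i\cap\Lambda_j=\R\p_e,\qquad \Lambda_i+\Lambda_j=\p_e^\perp .
\end{equation}
Over a non-collinear set of vertices, $\sum\Lambda_i=\Lambda$ and $\bigcap\Lambda_i=0$.

To scalars $\lambda=(\lambda_e)$ on the edges we associate the $1$-chain
\[
z(\lambda)=\sum_e\lambda_e\,e\otimes\p_e\in C_1(X;\Lambda),
\]
which does not depend on how the edges are oriented. Its boundary lies in the space of \emph{equilibrium loads}
\[
\mathcal L=\Big\{(L_i)\in\bigoplus_i\Lambda_i:\ \sum_iL_i=0\Big\}.
\]
We call $\lambda$ a \emph{stress} if $z(\lambda)$ is a cycle. This is the usual condition $\sum_j\lambda_{ij}\,\p_i\wedge\p_j=0$ at every vertex $i$. The stresses form a space $\St(X)$. The framework is \emph{independent} if $\St(X)=0$, \emph{rigid} if every equilibrium load has the form $\partial z(\lambda)$, and \emph{isostatic} if it is both.

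\subsection{Motions of Frameworks}

A \emph{velocity} at $i$ is an element $u_i\in\Lambda/\Lambda_i=\Lambda_i^*$. A screw $S$ \emph{fits} $u=(u_i)$ at $i$ if $S\equiv u_i \pmod{\Lambda_i}$. We call $u$ a (first-order) \emph{motion} if, for each edge, some screw fits $u$ at both ends. It is \emph{trivial} if one screw fits $u$ everywhere. Let $\Mo(X)$ be the space of motions modulo trivial ones.

By \eqref{eq:klein}, the condition at $e=ij$ is equivalent to $\langle u_i,\p_e\rangle=\langle u_j,\p_e\rangle$. So the motions form the annihilator of the loads $\partial z(\lambda)$, and the trivial motions form the annihilator of $\mathcal L$. Hence $X$ is rigid exactly when $\Mo(X)=0$. For a non-collinear framework $\dim\mathcal L=3|V(X)|-6$, and so
\begin{equation}\label{eq:maxwell}
\dim\St(X)-\dim\Mo(X)=|E(X)|-(3|V(X)|-6).
\end{equation}

\subsection{Blocks, Panels and Periods}\label{sec:blocks}

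A configuration $\p$ is \emph{admissible} if $(G,\p)$ is a framework in which no face is collinear. At such a configuration, each $C_f$ extends to an isostatic framework $X_f$, possibly with extra vertices. Indeed, $C_f$ is independent, since a non-zero stress would put all its sides on one line. Add a vertex, if necessary, so that the points span $\R^4$. The framework on all pairs of distinct points is then rigid, because it contains a tetrahedron to which every other vertex is joined by three non-coplanar bars. Now extend $C_f$ to a maximal independent set of these bars.

Fix any isostatic $X_f\supseteq C_f$ for each face. The edges of $X_f$ that are not sides are its \emph{braces}, and they form a set $E_f$.

\begin{definition}
The framework $G_S(\poly)$ is obtained from $G$ by attaching $X_f$ along $C_f$ for every block $f$. The framework $G^+$ is obtained by attaching $X_f$ for every face. We write $\St(\poly)$ and $\Mo(\poly)$ for the spaces belonging to $G_S(\poly)$, and call $\poly$ rigid, independent or isostatic when $G_S(\poly)$ is.
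\end{definition}

A motion of $X_f$ is given by a unique screw. So a motion of $G_S(\spoly)$ is the same thing as a \emph{panel motion}: a motion $u$ of $(G,\p)$ together with, for each hole $f$ of $\poly$, a screw $S_f$ that fits $u$ at all vertices of $f$.

Let $\phi:G^+\to\Sigma$ be the identity on $G$ and map each $X_f$ through the disc $D_f$. This determines $\phi$ up to homotopy.

\begin{definition}
The \emph{period} of a stress $\lambda$ of $G^+$, or of a subframework, is
\[
\pi(\lambda)=\phi_*[z(\lambda)]\in W,\qquad\text{where } W=H_1(\Sigma;\Lambda)=H_1(\Sigma;\R)\otimes\Lambda .
\]
\end{definition}

The period records the resultant of the forces carried across each closed curve on $\Sigma$. The space $W$ has dimension $12g$. The intersection form of $\Sigma$ gives it the non-degenerate skew form
\[
(y\otimes S)\cdot(y'\otimes S')=(y\cdot y')\,\langle S,S'\rangle .
\]

\begin{lemma}\label{lem:cycles}
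A cycle $z\in Z_1(G_S(\poly);\Lambda)$ satisfies $\phi_*[z]=0$ if and only if $z=\sum_f z_f$, where $z_f$ is a cycle on $X_f$ for each block and a cycle on $C_f$ for each hole. The family $(z_f)$ is unique up to adding $(C_f\otimes S)_f$ for a single screw $S$.
\end{lemma}

\begin{proof}
Each $z_f$ maps through a disc, so any such sum is null-homologous. Conversely, suppose $\phi_*[z]=0$. For a block $f$, regard the part of $z$ on $E_f$ as a chain on $X_f$. Its boundary is supported on the corners and has sum zero, so a chain on $C_f$ completes it to a cycle. Subtracting these cycles from $z$ leaves a null-homologous cycle on $G$, which is a cellular boundary $\sum_fC_f\otimes S_f$.

If $\sum z_f=0$, then no $z_f$ involves a brace, so $z_f=C_f\otimes S_f$. Cancellation along each edge forces adjacent faces, and hence all faces, to have the same $S_f$.
\end{proof}

\begin{example}
Attaching $X_f$ increases the right side of \eqref{eq:maxwell} by $2d_f$. With \eqref{eq:euler}, this gives
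\begin{equation}\label{eq:index}
\dim\St(\poly)-\dim\Mo(\poly)=6g+b-h .
\end{equation}
Adding the same equation for $\spoly$, we obtain
\begin{equation}\label{eq:12g}
\big(\dim\St(\poly)-\dim\Mo(\spoly)\big)+\big(\dim\St(\spoly)-\dim\Mo(\poly)\big)=12g .
\end{equation}
So for $g>0$ the spherical theorem always fails for $\poly$ or for $\spoly$, and the total excess of stresses is $\dim W$. For instance, the torus triangulated by $K_7$ is its own swap. It has $(\dim\St,\dim\Mo)=(6,0)$ at a generic configuration, and $(10,4)$ at a generic coplanar one.
\end{example}

\section{Motions and Stresses on Oriented Surfaces}\label{sec:main}

Throughout this section $\p$ is admissible. The main theorem rests on two propositions. The first identifies the stresses of period zero.

\begin{proposition}\label{prop:kernel}
The kernel of $\pi:\St(\poly)\to W$ is isomorphic to $\Mo(\spoly)$.
\end{proposition}

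For the second, take $\phi$ to be a drawing in general position: distinct vertices go to distinct points, no edge passes through a vertex, and braces run inside their faces and cross transversally. For $e,e'\in E_f$, let $\epsilon(e,e')$ be their signed number of crossings, taken to be $0$ if they have a common end. Define the skew \emph{crossing matrix} $\Omega_f$ and the skew form $\omega_f$ by
\[
\Omega_f(e,e')=\epsilon(e,e')\,\langle\p_e,\p_{e'}\rangle,\qquad
\omega_f(\lambda,\mu)=\sum_{e,e'\in E_f}\lambda_e\,\Omega_f(e,e')\,\mu_{e'} .
\]

\begin{proposition}\label{prop:crossing}
For all stresses $\lambda,\mu$ of $G^+$,
\[
\pi(\lambda)\cdot\pi(\mu)=\sum_f\omega_f(\lambda,\mu).
\]
This holds whether or not the frameworks $X_f$ are isostatic.
\end{proposition}

Together they give the main theorem.

\begin{theorem}\label{thm:main}
Let $\poly$ be an oriented block and hole surface with an admissible configuration. Then $\pi(\St(\poly))$ and $\pi(\St(\spoly))$ are orthogonal complements for the skew form on $W$, and there is an exact sequence
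\[
0\longrightarrow\Mo(\spoly)\longrightarrow\St(\poly)\stackrel{\pi}{\longrightarrow}W\longrightarrow\St(\spoly)^*\longrightarrow\Mo(\poly)^*\longrightarrow0 .
\]
\end{theorem}

\subsection{From Stresses of Period Zero to Motions, and Back}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Let $\lambda\in\St(\poly)$ have period zero, and write $z(\lambda)=\sum z_f$ as in Lemma~\ref{lem:cycles}. For a side $a$ of $C_f$, let $S_a$ be the coefficient of $a$ in $z_f$. These screws have three properties.
\begin{enumerate}
\item[(i)] If $a$ and $a'$ are glued to form the edge $e$, then $S_a-S_{a'}=\lambda_e\p_a$. This is because the two sides have opposite orientations.
\item[(ii)] If $a$ and $a'$ meet in a corner at the vertex $i$, then $S_a-S_{a'}\in\Lambda_i$. This is because $z_f$ is a cycle, and each brace $e$ at that corner has coefficient $\lambda_e\p_e\in\Lambda_i$.
\item[(iii)] All sides of a hole $f$ have the same screw $S_f$.
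\end{enumerate}
A small circle around $i$ passes alternately through corners and across edges. By (i) and (ii), all sides at $i$ therefore give the same velocity $u_i=S_a \bmod\Lambda_i$. Each $S_a$ fits $u$ at both ends of $a$, so $(u,(S_f))$ is a panel motion. Another choice of $(z_f)$ changes it by a trivial motion. We have defined a linear map $\ker\pi\to\Mo(\spoly)$.

Suppose that the panel motion of $\lambda$ is trivial. After changing $(z_f)$, we may assume that it is zero. Then $z_f=0$ for every hole. For a side $a=ij$ of a block, $S_a\in\Lambda_i\cap\Lambda_j=\R\p_a$. So $z_f$ is the cycle of a stress of $X_f$, and it vanishes because $X_f$ is independent. Hence $\lambda=0$, and the map is injective.

Now take any panel motion $(u,(S_f))$. For a hole, put $z_f=C_f\otimes S_f$. For a block, choose for each side $a$ a screw $S'_a$ that fits $u$ at both ends. The boundary of $\sum_a a\otimes S'_a$ is an equilibrium load on $X_f$. Since $X_f$ is rigid, there are scalars $\mu$ on its edges for which
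\[
z_f=\sum_a a\otimes S'_a+z(\mu)
\]
is a cycle. The coefficient $S_a=S'_a+\mu_a\p_a$ still fits $u$ at both ends of $a$.

In the cycle $\sum z_f$, each brace $e$ has its coefficient in $\R\p_e$. An edge $e=ij$ of $G$ has coefficient $S_a-S_{a'}\in\Lambda_i\cap\Lambda_j=\R\p_e$. So $\sum z_f=z(\lambda)$ for a stress $\lambda$. It has period zero by Lemma~\ref{lem:cycles}, and it induces the given motion.
\end{proof}

\noindent{\bf Remark.} Several blocks or holes may meet at a vertex, and three consecutive vertices of a face may be collinear. In particular, the gussets of \cite[\S4]{frw} are not needed. If $\Mo(\spoly)$ is read as the space of panel motions modulo trivial ones, the proof also allows collinear holes and surface triangles.

\subsection{The Intersection Number of Two Stresses}

\begin{proof}[Proof of Proposition~\ref{prop:crossing}]
Let $\phi'$ be a small perturbation of $\phi$ that is in general position with respect to $\phi$. Representing the two periods in these two drawings, we get
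\[
\pi(\lambda)\cdot\pi(\mu)=\sum_{e,e'}\lambda_e\,\mu_{e'}\,\langle\p_e,\p_{e'}\rangle\,\big(\phi(e)\cdot\phi'(e')\big).
\]
The sum is over ordered pairs of edges of $G^+$, and the last factor is the signed number of crossings of two arcs.

If $e$ and $e'$ have a common end, and in particular if $e=e'$, then $\langle\p_e,\p_{e'}\rangle$ is a bracket with a repeated point, so the term vanishes. Otherwise, neither of $\phi(e)$ and $\phi(e')$ contains an end of the other, so their signed number of crossings is unchanged by a small perturbation. This number is $\epsilon(e,e')$ for two braces of the same face, and is zero in all other cases.
\end{proof}

\subsection{Main result and corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $\lambda\in\St(\poly)$ and $\mu\in\St(\spoly)$ by zero to $G^+$. In every face, one of them vanishes on all the braces. So $\pi(\lambda)\cdot\pi(\mu)=0$ by Proposition~\ref{prop:crossing}. By Proposition~\ref{prop:kernel}, applied to $\poly$ and to $\spoly$, the left side of \eqref{eq:12g} equals
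\[
\dim\pi(\St(\poly))+\dim\pi(\St(\spoly)).
\]
The two subspaces are orthogonal and their dimensions add up to $\dim W$, so each is the orthogonal complement of the other.

Map $w\in W$ to the functional $\mu\mapsto w\cdot\pi(\mu)$ on $\St(\spoly)$. We have just shown that the kernel of this map is $\pi(\St(\poly))$. The first half of the sequence is Proposition~\ref{prop:kernel}. The second half is the dual of the exact sequence $0\to\Mo(\poly)\to\St(\spoly)\to W$.
\end{proof}

The following statements can be read off from the theorem.

\begin{corollary}\label{cor:main}
At every admissible configuration:
\begin{enumerate}
\item[(i)] $\poly$ is independent if and only if $\spoly$ is rigid and every element of $W$ is the period of a stress of $\spoly$;
\item[(ii)] $\poly$ is isostatic if and only if $\spoly$ is rigid and $\pi:\St(\spoly)\to W$ is an isomorphism;
\item[(iii)] if all faces are triangles, the periods of the stresses of $G$ form a Lagrangian subspace of $W$.
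\end{enumerate}
\end{corollary}

\begin{example}
On a torus, a period is a pair $(S_1,S_2)$ of screws, the resultants across a meridian and a longitude. A pair arises from a stress of $\poly$ if and only if
\[
\langle S_1,S_2'\rangle=\langle S_2,S_1'\rangle
\]
for every pair $(S'_1,S'_2)$ that arises from a stress of $\spoly$.
\end{example}

\section{Pure Conditions}\label{sec:pure}

We now pass from dimensions to determinants. In this section no face passes twice through a vertex, as is the case for the polyhedra of \cite{frw}. We write $\p_i=(x_i,1)$ with $x_i\in\R^3$. Any configuration takes this form after a linear change of coordinates and a rescaling of the $\p_i$, and these operations preserve rigidity and independence. \emph{Generic} means that the coordinates are algebraically independent over $\mathbb Q$.

\subsection{Surface polynomials}

For a matrix $A$, let $A_I$ be the submatrix with columns $I$. We call a skew-symmetric signed permutation matrix \emph{standard}. Such a matrix pairs the indices by an involution $k\mapsto k^*$. We need two familiar facts from linear algebra.

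\begin{lemma}\label{lem:minors}
\begin{enumerate}
\item[(a)] Let $A$ and $B$ be real matrices of full row rank, of sizes $r\times n$ and $(n-r)\times n$, with $AB^T=0$. There is $\gamma\ne0$ such that $\det B_{I^c}=\pm\gamma\det A_I$ for all $r$-sets $I$.
\item[(b)] Let $Z$ be a real $r\times 2r$ matrix with $ZJZ^T=0$, where $J$ is standard. Then $\det Z_I=\pm\det Z_{(I^*)^c}$ for all $r$-sets $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the classical relation between the Pl\"ucker coordinates of a subspace and of its annihilator. In (b) we may assume that $Z$ has rank $r$. Taking $A=Z$ and $B=ZJ$ gives $\det Z_{(I^*)^c}=\pm\gamma\det Z_I$. Since $I\mapsto(I^*)^c$ is an involution, $\gamma^2=1$.
\end{proof}

Choose a symplectic basis of $H_1(\Sigma;\mathbb Z)$ and use Pl\"ucker coordinates on $\Lambda$. This identifies $W$ with $\R^{12g}$, and the form on $W$ has a standard matrix $J_g$. Pull back the dual basis of $H^1(\Sigma;\mathbb Z)$ to integer cochains $\theta_1,\dots,\theta_{2g}$ on $G^+$. Let $\Pi$ be the matrix whose row $e$ is $(\theta_1(e)\p_e,\dots,\theta_{2g}(e)\p_e)$. Writing stresses as row vectors, we have $\pi(\lambda)=\lambda\Pi$.

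Let $X$ be a subgraph of $G^+$ with at least three vertices, and let $R$ be its usual rigidity matrix, whose left kernel is $\St(X)$. Let the six rows of $Q$ be the velocity fields of the unit translations along, and rotations about, the coordinate axes. Then $RQ^T=0$, and $Q$ has rank $6$ unless $X$ is collinear. Suppose that $K\subseteq\{1,\dots,12g\}$ satisfies $|E(X)|=3|V(X)|-6+|K|$. For a set $\tau$ of six columns with $\det Q_\tau\not\equiv0$, define
\[
c(X,K)=\frac{\det\,[\,R_{\tau^c}\mid\Pi_K\,]}{\det Q_\tau},
\]
using the rows of $\Pi$ that belong to $X$.

Apply Lemma~\ref{lem:minors}(a) to $[\,Q\mid0\,]$ and $[\,R\mid\Pi_K\,]$. It shows that $c(X,K)$ is independent of $\tau$, up to sign. It also shows that, at a non-collinear configuration, $c(X,K)$ vanishes exactly when the rows of $[\,R\mid\Pi_K\,]$ are dependent. Another choice of cochains changes the columns of $\Pi$ by combinations of the columns of $R$, and so has no effect. The rational function $c(X,K)$ is regular off the collinear complex configurations. These have codimension at least two, so $c(X,K)$ is a polynomial, with rational coefficients.

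The polynomial $c(X)=c(X,\emptyset)$ is the \emph{pure condition} of White and Whiteley \cite{ww}. It is $\pm1$ for a triangle. Adding a $3$-valent vertex $i$ with neighbours $j,k,l$ multiplies $c(X,K)$ by $\pm[ijkl]$, as one sees by expanding along the three new columns.

\begin{definition}
For $K\subseteq\{1,\dots,12g\}$ with $|K|=6g+b-h$, the \emph{surface polynomial} is
\[
T(\poly,K)=c(G_S(\poly),K)\Big/\prod_{f\in\B}c(X_f),
\]
where the graphs $X_f$ are generically isostatic. The \emph{swapped set} $\overline K$ is the complement of $K^*$. We write $T(\poly)=T(\poly,\emptyset)$.
\end{definition}

Since $|\overline K|=6g+h-b$, the polynomial $T(\spoly,\overline K)$ is also defined. On the sphere, $T(\poly)$ is the surface polynomial of \cite[\S5.2]{frw}. For that case the next lemma is the factorization noted there, following \cite{ww}.

\begin{lemma}\label{lem:T}
Up to sign, $T(\poly,K)$ does not depend on the $X_f$, and it is a polynomial in the coordinates of $V$. It vanishes at an admissible $\p$ if and only if $\poly$ has a non-zero stress $\lambda$ with $\pi(\lambda)_k=0$ for all $k\in K$.
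\end{lemma}

\begin{proof}
Let $X_f$ and $X'_f$ be two choices for one block. Adding a $3$-valent vertex to a block multiplies numerator and denominator by the same bracket, so we may assume that $X_f$ and $X'_f$ have the same vertices. At a generic configuration, the row of $R$ for each brace of $X'_f$ is a combination of the rows for $X_f$. Each such relation is a stress drawn within $D_f$. Its period is zero, so the same relation holds among the rows of $\Pi$. Replacing $X_f$ by $X'_f$ therefore multiplies both $c(G_S(\poly),K)$ and $c(X_f)$ by one determinant, that of the matrix expressing the new braces in terms of the old ones modulo the sides.

Blocks without extra vertices exist (see below), so $T$ is a rational function of the coordinates of $V$. The construction of $X_f$ in Section~\ref{sec:blocks} is valid over $\mathbb C$. So at each admissible complex configuration we can choose blocks with all $c(X_f)\neq0$, and $T$ is regular there. The remaining configurations have codimension at least two, so $T$ is a polynomial. The same choice of blocks proves the last statement.
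\end{proof}

We may therefore choose the blocks to suit the calculation. Number the corners of $f$ as $1,\dots,n$ in cyclic order. The \emph{standard block} has the braces $1j$ for $3\le j\le n-1$ and $2k$ for $4\le k\le n$. We draw them as chords of a convex polygon.

\begin{lemma}\label{lem:standard}
The standard block is generically isostatic, and it satisfies
\[
c(X_f)=\pm\prod_{k=4}^n[1,2,k-1,k]=\pm\Pf\Omega_f .
\]
\end{lemma}

\begin{proof}
The block is built from the triangle $123$ by joining each $k\geq4$ to $1$, $2$ and $k-1$. This gives the first equality. The only crossings are between $1j$ and $2k$ with $j<k$. So
\[
\Omega_f=\begin{pmatrix}0&A\\-A^T&0\end{pmatrix},
\]
where $A$ is triangular with diagonal entries $\pm[1,k-1,2,k]$. Finally, $\Pf\Omega_f=\pm\det A$.
\end{proof}

\subsection{Main result revisited}

\begin{theorem}\label{thm:det}
For every oriented block and hole surface $\poly$, and every $K$ with $|K|=6g+b-h$,
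\[
T(\poly,K)=\pm\,T(\spoly,\overline K)
\]
as polynomials.
\end{theorem}

\begin{proof}
Both sides have rational coefficients, so it suffices to compare them at one generic configuration. Use the standard block in every face. If $G^+$ is not rigid, then neither $\poly$ nor $\spoly$ is rigid. In that case the columns of $R_{\tau^c}$ are dependent for both, and both sides vanish. So assume that $G^+$ is rigid. By \eqref{eq:euler} and \eqref{eq:maxwell}, its stress space has dimension $r=6g+b+h$.

Let the rows of $Y$ be a basis of $\St(G^+)$, and let $R$ and $\Pi$ now refer to $G^+$. The matrices
\[
A=[\,Y\mid Y\Pi\,],\qquad B=\begin{pmatrix}(R_{\tau^c})^T&0\\ \Pi^T&-\mathrm{Id}_{12g}\end{pmatrix}
\]
have columns indexed by $E(G^+)\sqcup\{1,\dots,12g\}$, and they satisfy the hypotheses of Lemma~\ref{lem:minors}(a). Let $E_{\Ho}$ and $E_{\B}$ be the sets of braces in the holes and in the blocks of $\poly$. The set $I=E_{\Ho}\sqcup K$ has size $r$, and its complement is $E(G_S(\poly))\sqcup K^c$. Expanding along the columns $K^c$ gives
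\[
\det B_{I^c}=\pm\,c(G_S(\poly),K)\det Q_\tau .
\]
By Lemmas~\ref{lem:minors}(a) and \ref{lem:standard},
\begin{equation}\label{eq:key}
T(\poly,K)=\pm\,\kappa\,\det A_{E_{\Ho}\sqcup K}\prod_{f\in\Ho}\Pf\Omega_f,
\qquad\text{where }\ \kappa=\frac{\gamma}{\det Q_\tau\prod_{\text{all }f}c(X_f)} .
\end{equation}
The number $\kappa$ depends neither on $K$ nor on which faces are blocks.

Each $\Omega_f$ is skew and invertible. So $\Omega_f=U_fJ_fU_f^T$, where $J_f$ is standard and $\det U_f=\pm\Pf\Omega_f$. Form the $r\times2r$ matrix
\[
Z=\big[\,(Y_{E_f}U_f)_f\ \big|\ Y\Pi\,\big].
\]
Equation \eqref{eq:key}, applied to $(\poly,K)$ and to $(\spoly,\overline K)$, becomes
\[
T(\poly,K)=\pm\kappa\det Z_{E_{\Ho}\sqcup K},\qquad
T(\spoly,\overline K)=\pm\kappa\det Z_{E_{\B}\sqcup\overline K}.
\]
Proposition~\ref{prop:crossing} says that $ZJZ^T=0$ for the standard matrix $J=\big(\bigoplus_fJ_f\big)\oplus(-J_g)$. The involution of $J$ preserves each $E_f$, so the complement of $(E_{\Ho}\sqcup K)^*$ among the columns of $Z$ is $E_{\B}\sqcup\overline K$. Lemma~\ref{lem:minors}(b) completes the proof.
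\end{proof}

\begin{corollary}[Conjecture 5.1 of \cite{frw}]
A generically isostatic spherical block and hole polyhedron has the same surface polynomial as its swap.
\end{corollary}

\begin{proof}
Take $g=0$ and $K=\emptyset$. The sign is immaterial, since pure conditions are defined only up to a scalar. The identity also holds in the homogeneous coordinates used in \cite{frw}. Indeed, the pure condition of a graph $X$ is homogeneous of degree $\deg_X(i)-2$ in $\p_i$ \cite{ww}, so both surface polynomials are homogeneous of degree $\deg_G(i)-2$ in $\p_i$.
\end{proof}

\subsection{Swapping some of the blocks}

We now fix the surface and its faces, and vary the partition. By \eqref{eq:index}, a partition can be isostatic only if $h=b+6g$. We call such partitions \emph{balanced}, and write $T(\B)$ for the surface polynomial of the balanced partition with blocks $\B$. By Lemma~\ref{lem:T} and \eqref{eq:index}, this partition is isostatic at an admissible $\p$ exactly when $T(\B)(\p)\neq0$.

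For $g>0$, the swap of a balanced partition is never balanced. The next theorem provides swaps that are balanced, in every genus.

\begin{theorem}\label{thm:partial}
The signs of the polynomials $T(\B)$ can be chosen, simultaneously for all balanced partitions, so that the following holds. Let $(\B,\Ho)$ be a balanced partition in which every hole has at most four sides. Let $\B'\subseteq\B$, and put $t=\sum_{f\in\B'}d_f$. Then
\[
T(\B)=(-1)^t\sum_{\Ho'}T\big((\B\setminus\B')\cup\Ho'\big),
\]
where $\Ho'$ runs over all sets of $t$ quadrilateral holes.
\end{theorem}

\begin{proof}
Work at one generic configuration, with the notation of the proof of Theorem~\ref{thm:det}. We may again assume that $G^+$ is rigid, so that $\St(G^+)$ has dimension $r=2h$. Regard the $\omega_f$ as $2$-forms on this space. They commute under the exterior product. Since $\omega_f$ involves only the $2d_f$ coordinate functions $\lambda_e$ with $e\in E_f$, we have
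\[
\omega_f^{d_f+1}=0,\qquad \nu_f:=\frac{\omega_f^{d_f}}{d_f!}=\Pf\Omega_f\bigwedge_{e\in E_f}\lambda_e .
\]
For a set $\mathcal A$ of faces, put $\nu_{\mathcal A}=\prod_{f\in\mathcal A}\nu_f$. Equation \eqref{eq:key} says that $T(\B)=\pm\kappa\,\nu_{\Ho}(Y)$, where the $r$-form $\nu_{\Ho}$ is evaluated on the rows of $Y$. For each balanced partition, choose the sign of $T(\B)$ so that
\begin{equation}\label{eq:sign}
T(\B)=\kappa\,\nu_{\Ho}(Y).
\end{equation}

Put $\alpha=\sum_{f\in\Ho}\omega_f$ and $\beta=\sum_{f\in\B'}\omega_f$. Then $\beta^{t+1}=0$. By Proposition~\ref{prop:crossing}, the form $\eta=\alpha+\beta$ satisfies
\[
\eta(\lambda,\mu)=\pi(\lambda)\cdot\pi(\mu)-\sum_{f\in\B\setminus\B'}\omega_f(\lambda,\mu).
\]
So $\eta$ is pulled back from a space of dimension $12g+2(b-t)=2(h-t)$, and hence $\eta^{h-t+1}=0$. Only one term survives in the binomial expansion of $\alpha^h=(\eta-\beta)^h$:
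\[
\frac{\alpha^h}{h!}=(-1)^t\,\frac{\eta^{h-t}}{(h-t)!}\,\frac{\beta^t}{t!}
=(-1)^t\,\frac{\alpha^{h-t}}{(h-t)!}\,\frac{\beta^t}{t!}.
\]
The second equality uses $\beta^{t+1}=0$ again.

Now $\alpha^h/h!=\nu_{\Ho}$ and $\beta^t/t!=\nu_{\B'}$. Moreover, $\alpha$ is a sum of $h$ forms of square zero, one for each quadrilateral hole. So $\alpha^{h-t}/(h-t)!=\sum_{\Ho'}\nu_{\Ho\setminus\Ho'}$, and therefore
\[
\nu_{\Ho}=(-1)^t\sum_{\Ho'}\nu_{(\Ho\setminus\Ho')\cup\B'} .
\]
By \eqref{eq:sign}, the stated relation holds at our generic configuration, and so it holds identically.
\end{proof}

\begin{corollary}\label{cor:partial}
Let $\poly$ be an oriented block and hole surface whose holes have at most four sides, and suppose that $\poly$ is isostatic at an admissible $\p$. For every set $\B'$ of blocks there is a set $\Ho'$ of quadrilateral holes such that swapping $\B'$ with $\Ho'$ gives a structure that is isostatic at $\p$. In particular, if $\poly$ has $k$ non-triangular blocks, then at least $2^k$ partitions of the non-triangular faces are isostatic at $\p$.
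\end{corollary}

\begin{proof}
The left side in Theorem~\ref{thm:partial} is non-zero at $\p$, so some term on the right is non-zero. Different sets $\B'$ give different partitions.
\end{proof}

At a generic configuration, larger holes can first be subdivided. A new vertex joined to the corners $1,2,4$ of an $n$-gonal hole divides it into a triangle, a quadrilateral and an $(n-1)$-gon, and this changes neither $\St$ nor $\Mo$.

\begin{example}
The bound $2^k$ is sharp. Stack $k$ triangular prisms, and divide one side face of each storey by a diagonal. This gives a sphere with two quadrilaterals in each storey. A storey with one block is built from that block by adding two $3$-valent vertices, so it is generically isostatic. The storeys are glued along triangles, so the $2^k$ partitions with one block in each storey are generically isostatic. Any other balanced partition has a storey with two blocks. That storey has $14$ edges on $6$ vertices, and is dependent.
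\end{example}

\begin{example}
Suppose that a sphere has four quadrilateral faces $F_1,\dots,F_4$, and that its other faces are triangles. Write $T_{ij}$ for the surface polynomial with blocks $F_i$ and $F_j$. Theorem~\ref{thm:partial} gives
\[
T_{12}=T_{34},\qquad T_{13}=T_{24},\qquad T_{14}=T_{23},\qquad T_{12}+T_{13}+T_{14}=0 .
\]
So if two choices that are not swaps of one another are singular at $\p$, then all six are.

The three polynomials need not be proportional. Take a cube with one edge contracted. It has vertices $0,\dots,6$, triangles $012$ and $034$, and quadrilaterals
\[
F_1=0153,\qquad F_2=0264,\qquad F_3=1562,\qquad F_4=3564 .
\]
With blocks $F_1$ and $F_3$, we can delete the $3$-valent vertices $4$, $6$, $3$ in turn, which leaves the tetrahedron $0125$. With blocks $F_1$ and $F_4$, we can delete $2$, $6$, $1$, which leaves $0345$. After removing the block factors, we get
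\[
T_{13}=\pm[0125][0346],\qquad T_{14}=\pm[0126][0345].
\]
The polynomial $T_{12}$ vanishes when $\p_5=\p_6$, because the row of the edge $56$ is then zero. This fixes the relative sign, and
\[
T_{12}=\pm\big([0125][0346]-[0126][0345]\big).
\]
All six choices are generically isostatic, and the three polynomials are pairwise coprime. The question of \cite[\S5.2]{frw} therefore has a negative answer.
\end{example}

\section{Some Extensions and Further Work}\label{sec:ext}

\subsection{Non-orientable surfaces}\label{sec:nonor}

Let $\Sigma$ be non-orientable. Lift $\poly$, its blocks and an admissible $\p$ to the oriented double cover, and let $\sigma$ be the deck involution. The two lifts of a vertex have the same position. The $\sigma$-invariant stresses and motions of the lift form $\St(\poly)$ and $\Mo(\poly)$. Write $\St^-(\poly)$ and $\Mo^-(\poly)$ for the subspaces on which $\sigma$ acts by $-1$.

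\begin{corollary}
For a non-orientable block and hole surface with an admissible configuration, there is an exact sequence
\[
0\to\Mo^-(\spoly)\to\St(\poly)\to H_1(\Sigma;\Lambda)\to\St^-(\spoly)^*\to\Mo(\poly)^*\to0 .
\]
On the projective plane, $\St(\poly)\cong\Mo^-(\spoly)$ and $\Mo(\poly)\cong\St^-(\spoly)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the double cover. The period map commutes with $\sigma$. Since $\sigma$ reverses orientation, it changes the sign of the intersection form, and it reverses the orientation of the sides used in Proposition~\ref{prop:kernel}. So the other three maps anticommute with $\sigma$, and the sequence splits into two exact sequences of eigenspaces. The invariant part of the homology of the cover is $H_1(\Sigma;\Lambda)$, which vanishes for the projective plane.
\end{proof}

The sign cannot be dropped. The projective plane triangulated by $K_6$ generically has $\dim\St=3$ and $\Mo=0$.

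\subsection{Pure conditions as Pfaffians}

Lemma~\ref{lem:standard} extends to all Hamiltonian graphs.

\begin{proposition}
Let $X$ be a graph with $n$ vertices, $3n-6$ edges and a Hamiltonian cycle $C$. Draw $C$ as a convex polygon, and let $\Omega$ be the crossing matrix of the $2n-6$ chords. Then $c(X)=\pm\Pf\Omega$.
\end{proposition}

\begin{proof}
Glue two discs along $C$. Draw the chords of $X$ in one disc, and the standard block $X_0$, with crossing matrix $\Omega_0$, in the other. At a generic configuration, each chord $e$ of $X$ determines a unique stress on $X_0+e$ with coefficient $1$ on $e$. Let the rows of the square matrix $A$ be the coefficients of these stresses on the braces of $X_0$. As in Lemma~\ref{lem:T}, $c(X)=\pm\det A\cdot c(X_0)$. Proposition~\ref{prop:crossing} on the sphere gives $\Omega=-A\Omega_0A^T$. So $\Pf\Omega=\pm\det A\cdot\Pf\Omega_0$, and Lemma~\ref{lem:standard} finishes the proof.
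\end{proof}

\subsection{Generic questions}

Our results compare structures with one another. They do not characterize the generically isostatic ones with several blocks and several holes, and that problem remains open even on the sphere. A more limited question comes from Corollary~\ref{cor:partial}, whose proof is algebraic: given a generically isostatic $\poly$ and a set $\B'$ of blocks, can a suitable set $\Ho'$ of holes be found from the graph alone?

\end{document}
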